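# Sharp rates for the detection of a thin cluster in a network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each node of a network carries an independent normal variable with unit variance, and we test whether the means are all zero or are elevated on an unknown cluster. For bands around lattice paths and tubes around smooth curves, Arias-Castro, Candès and Durand found the minimax detection rate up to logarithmic factors. We find it up to constant factors. The main case is the planar lattice, where the threshold for the mean along a nondecreasing path of length $\ell$ is of order $(\log\ell\,\log\log\ell)^{-1/2}$. This improves both the best known lower bound, $(\log\ell)^{-1}(\log\log\ell)^{-1/2}$, and the best known upper bound, $(\log\ell)^{-1/2}$. We treat bands of any width in any dimension. We also obtain the rate for tubes around Hölder surfaces of any dimension, except at one critical value of the smoothness.

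## 1. Introduction

We study how faint an elongated cluster of nodes can be and still be detected in noise. Such clusters model roads in satellite images, blood vessels in medical images, and the track of a target through a field of sensors. Our starting point is the paper of Arias-Castro, Candès and Durand [3]. Its theorem on thick clusters is sharp, including the leading constant. Its theorems on tubes and on bands leave logarithmic gaps, and these gaps are our subject.

### 1.1. Mathematical framework

We use the model of [3]. Let $\mathbb V_m$ be a set of $m$ nodes carrying independent variables $X_v$, and let $\mathcal K_m$ be a class of subsets of $\mathbb V_m$. Under $\mathrm H_0^m$, every $X_v$ is standard normal. Under $\mathrm H^m_{1,K}$,
$$X_v\sim\mathcal N(\Lambda_K|K|^{-1/2},1)\quad(v\in K),\qquad X_v\sim\mathcal N(0,1)\quad(v\notin K),$$
where $\Lambda_K>0$. The alternative $\mathrm H_1^m$ is the union of these hypotheses over $K\in\mathcal K_m$. We write $\overline\Lambda_m$ and $\underline\Lambda_m$ for the largest and smallest $\Lambda_K$. The minimax risk is
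$$\gamma_m=\inf_T\Big\{\mathbb P(T=1\mid \mathrm H_0^m)+\max_{K\in\mathcal K_m}\mathbb P(T=0\mid \mathrm H^m_{1,K})\Big\}.$$
The hypotheses are *asymptotically inseparable* if $\gamma_m\to1$ and *asymptotically separable* if $\gamma_m\to0$.

### 1.2. Existing theoretical results

Arias-Castro, Candès, Helgason and Zeitouni [4] consider a nondecreasing path of length $\ell$ from the origin of $\mathbb Z^2$, with mean $\mu$ at each of its nodes. They show that detection is impossible if $\mu\log\ell\,(\log\log\ell)^{1/2}\to0$, and that a weighted sum succeeds if $\mu(\log\ell)^{1/2}\to\infty$. Chatterjee and Zeitouni [9] use polynomial statistics to show that $\mu\ge C(\log\ell)^{-1/2}$ suffices even when the starting point is unknown. To our knowledge, neither bound has been improved. The lower bound rests on the unpredictable paths of Benjamini, Pemantle and Peres [6] and of Häggström and Mossel [10]. Hoffman [11] proved that the predictability profiles in [10] are the best possible.

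Theorem 3 of [3] concerns bands of width $h$ around nondecreasing paths in $\mathbb Z^d$. A scan statistic succeeds when $\underline\Lambda_m\gg(\ell/h)^{1/2}$. The lower bound there is smaller by a factor $\log\ell\,(\log h+\log\log\ell)^{1/2}$ when $d=2$, and by a factor $\log h\,\log\log h$ when $d\ge3$ and $h$ is large.

For tubes of radius $r$ around $p$-dimensional surfaces of smoothness $\alpha$, Theorem 2 of [3] gives an upper bound of order $r^{-p/(2\alpha)}$. Proposition 3 of [3] matches it within a factor $(\log m)^{3/2}$ when $p=1$. The case $p\ge2$ is posed there as an open problem.

All of these lower bounds come from the second moment of a mixture likelihood ratio; see [1, 2] for general accounts. Ours do too, and the work lies in constructing and analyzing the prior.

### 1.3. New theoretical results

Put $n=\ell/h$. Theorem 1 shows that the minimax rate for bands is
$$\sqrt{\frac{n}{\log n\,\log\log n}}\quad(d=2),\qquad\qquad\sqrt n\quad(d\ge3).$$
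In the plane, both the prior and the test are new. Corollary 1 extends the planar rate to an unknown starting point.

Theorem 2 shows that the minimax rate for tubes in $\mathbb R^d$ is $r^{-\omega/2}$ with $\omega=\min(p/\alpha,\,d-p)$, provided that $p/\alpha\ne d-p$.

### 1.4. Structure of the paper

Section 2 treats bands and Section 3 treats tubes. Section 4 discusses computation and open problems. The proofs are in the Supplement that follows.

### 1.5. Notation

We write $|A|$ for the cardinality of a finite set and for the Lebesgue measure of a region in Euclidean space. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on fixed parameters, such as $d,p,\alpha,\kappa$. We write $a\asymp b$ if $cb\le a\le Cb$. Floor and ceiling have their usual meanings. A tilde on a random object denotes an independent copy.

## 2. Clusters as bands in a lattice

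Let $\mathbb V_m=\{0,\dots,m^{1/d}-1\}^d$ with $d\ge2$. A path $(v_0,\dots,v_\ell)$ in $\mathbb V_m$ is *nondecreasing* if each step is a standard basis vector. Its *band of width* $h\ge1$ is the set of nodes of $\mathbb V_m$ at $\ell^1$-distance less than $h$ from the path.

### 2.1. The minimax rate

**Theorem 1.** *Suppose that $1\le h_m\le\ell_m\le m^{1/d}$ and $n_m:=\ell_m/h_m\to\infty$. Let $\mathcal K_m$ consist of the bands of width $h_m$ around the nondecreasing paths of length $\ell_m$ from the origin. Define*
$$\Lambda_m^*=\sqrt{\frac{n_m}{\log n_m\,\log\log n_m}}\quad\text{if }d=2,\qquad \Lambda_m^*=\sqrt{n_m}\quad\text{if }d\ge3.$$
*Then $\mathrm H_0^m$ and $\mathrm H_1^m$ are asymptotically inseparable if $\overline\Lambda_m/\Lambda_m^*\to0$. Conversely, there is a constant $C=C(d)$ such that they are asymptotically separable if $\underline\Lambda_m\ge C\Lambda_m^*$.*

The case $d=2$, $h_m=1$ is the problem of [4], whose threshold is therefore
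$$\mu\asymp(\log\ell\,\log\log\ell)^{-1/2}.$$
For $d\ge3$, the upper bound is that of [3], and the only novelty is the removal of the logarithms from the lower bound. The planar case follows from the next two propositions.

### 2.2. A prior with small overlaps

**Proposition 1.** *Fix $A\ge1$. For all large $n$, there is a random $1$-Lipschitz function $g:[0,n]\to\mathbb R$ with $g(0)=0$ such that $O=|\{t:|g(t)-\tilde g(t)|\le A\}|$ satisfies*
$$\mathbb E e^{\theta O}\le1+C\theta\log n\,\log\log n\qquad\text{whenever }0\le\theta\log n\,\log\log n\le c.$$

As in [4, 10], we perturb the slope at each of $J\approx\log_2n$ dyadic scales. In [4], each perturbation has size about $1/J$, so that their sum is bounded. We let the slope evolve as a martingale whose step is about $\sqrt{y/J}$ when the slope is at distance $y$ from a slowly receding barrier. Typical steps then have size $J^{-1/2}$, and the slope still stays bounded. We estimate the overlap by a recursion over dyadic intervals, without using a predictability profile.

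### 2.3. A test based on chains

**Proposition 2.** *There is an absolute constant $C_0$ for which the following holds. Let $J\to\infty$ through the integers, and let $\mathbb A\subset\mathbb Z^2$ satisfy $\log|\mathbb A|\le4^{\sqrt J}$. We observe independent normal variables $Z(t,z)$, $(t,z)\in\mathbb A$, with unit variance. Under the null, all means are zero. Under the alternative, all means are nonnegative and*
$$\mathbb EZ(t,f(t))\ge\nu:=C_0(J\log J)^{-1/2}$$
*for all $t$ in a set of $2^J+1$ consecutive integers, where $f$ is an unknown function with increments in $\{0,1\}$ and graph in $\mathbb A$. Then some test has worst-case risk tending to zero.*

The gain over [4, 9] comes from a deterministic fact. Every such $f$ has a long chord, of length $L$ and slope $\alpha$, such that no chord of length $r<L$ has slope above $\alpha+\delta(r)$, where $\delta(r)=(2/J)\log_2(L/r)$. Along the long chord, increments of length $r$ are mostly confined to a cone of aperture of order $\delta(r)$. The sum $\sum_r1/r\asymp J$ that governs the earlier tests is then replaced by $\sum_r1/(r\delta(r))\asymp J\log J$.

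That a Lipschitz function is nearly affine along a nearly steepest chord is a known principle; see [5]. The multilinear statistic we use is modeled on that of Berger and Lacoin [7] for directed polymers. Polynomial statistics were first applied to the present problem in [9].

**Corollary 1.** *Let $d=2$ and suppose that $\log\log m\le(\log n_m)^{1/2}$. Then Theorem 1 remains true when the path may start anywhere in $\mathbb V_m$.*

Proposition 2 also applies to directed paths in the trapezoids of [9], which have $O(\ell^2)$ nodes and contain the paths from the origin. The threshold there is thus also of order $(\log\ell\,\log\log\ell)^{-1/2}$.

## 3. Clusters as tubes in Euclidean space

Now let $\mathbb V_m\subset[0,1]^d$. As in [3], assume that for some $r_m^*\to0$,
$$|B(x,r)\cap\mathbb V_m|\asymp mr^d\qquad\text{for all }x\in[0,1]^d,\ r\in[r_m^*,1].\tag{3.1}$$
Fix $1\le p<d$, $\alpha\ge1$ and $\kappa>0$, and let $k$ be the largest integer less than $\alpha$. The $C^\alpha$ norm of a function on $[0,1]^p$ is the maximum of the sup-norms of its partial derivatives of order at most $k$ and the $(\alpha-k)$-Hölder constants of those of order $k$. Let $\mathcal H$ be the set of maps $g:[0,1]^p\to[0,1]^{d-p}$ whose coordinates have $C^\alpha$ norm at most $\kappa$. Let $K_{g,r}$ be the set of nodes at Euclidean distance less than $r$ from the graph of $g$.

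**Theorem 2.** *Suppose that $p/\alpha\ne d-p$ and put $\omega=\min(p/\alpha,\,d-p)$. Let $r_m\to0$ with $r_m\ge r_m^*$, and let $\mathcal K_m=\{K_{g,r_m}:g\in\mathcal H\}$. Then $\mathrm H_0^m$ and $\mathrm H_1^m$ are asymptotically inseparable if $\overline\Lambda_mr_m^{\omega/2}\to0$. Conversely, they are asymptotically separable if $\underline\Lambda_mr_m^{\omega/2}\to\infty$.*

For $p=1$ and $\alpha\ge2$, this removes the factor $(\log m)^{3/2}$ from Proposition 3 of [3]. A scan statistic attains the rate when $p/\alpha<d-p$. When $p/\alpha>d-p$, the rate is attained by the sum of all the observations.

## 4. Discussion

### 4.1. On computing the test

The test of Proposition 2 examines at most $|\mathbb A|^2$ chords. Each of its statistics is obtained by $\lceil\sqrt J\rceil$ matrix–vector products, so the test takes polynomially many arithmetic operations. The constants in the proof are large, and we make no claim about networks of practical size.

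### 4.2. Open theoretical problems

We do not know whether Theorem 1 holds with a sharp constant. Theorem 2 leaves out the critical case $p/\alpha=d-p$. Planar bands are the lattice analogue of the critical case $p=\alpha=1$, $d=2$, so logarithmic corrections are to be expected there. Finally, Proposition 2 uses the fact that the path is directed. We have not determined the rate for arbitrary self-avoiding paths or connected sets.

## Supplement: Technical arguments

Part A recalls two general bounds, Part B contains node counts, and Part C proves the main results. We drop the subscript $m$ from $\ell,h,n,r$. Notation introduced within a proof is local to it.

### A. General bounds

Both lemmas are standard.

**Lemma A.1.** *For any random element $K$ of $\mathcal K_m$,*
$$\gamma_m\ge1-\frac12\left(\mathbb E\exp\Bigg(\overline\Lambda_m^2\frac{|K\cap\tilde K|}{\sqrt{|K||\tilde K|}}\Bigg)-1\right)^{1/2}.$$

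*Proof.* Let $L$ be the likelihood ratio of the mixture with respect to the null. Then $\gamma_m\ge1-\frac12\mathbb E_0|L-1|\ge1-\frac12(\mathbb E_0L^2-1)^{1/2}$. A Gaussian integral gives $\mathbb E_0L^2=\mathbb E\exp\big(\Lambda_K\Lambda_{\tilde K}|K\cap\tilde K|/(|K||\tilde K|)^{1/2}\big)$. ∎

**Lemma A.2.** *Consider a family of at most $N_m\to\infty$ sets of nodes. Suppose that each $K\in\mathcal K_m$ lies in a member of size at most $C_1|K|$. Then the hypotheses are asymptotically separable if $\underline\Lambda_m\ge3(C_1\log N_m)^{1/2}$.*

*Proof.* Reject when $|S|^{-1/2}\sum_{v\in S}X_v>2(\log N_m)^{1/2}$ for some member $S$. The type I error is at most $1/N_m$. Under the alternative, one of these statistics has variance one and mean at least $3(\log N_m)^{1/2}$. ∎

### B. Node counts

**Lemma B.1.** *In the setting of Theorem 1, every band has size $|K|\asymp nh^d$, whatever its starting point. For large $m$, each $g:[0,n]\to\mathbb R^{d-1}$ with $g(0)=0$ and $1$-Lipschitz coordinates can be assigned a band $K_g\in\mathcal K_m$ so that, for a constant $A=A(d)$,*
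$$|K_g\cap K_{g'}|\le Ch^d\,\big|\{t\in[0,n]:\|g(t)-g'(t)\|_\infty\le A\}\big|.$$

*Proof.* Distances are in $\ell^1$. Along a nondecreasing path, $\|v_s-v_t\|_1=|s-t|$. Consider the nodes $v_t$ with $t$ a multiple of $\lceil2h\rceil$. The open balls of radius $h$ around them are disjoint, and each contains at least $ch^d$ nodes of $\mathbb V_m$. The balls of radius $4h$ around them cover $K$. This proves the first claim.

Extend $g$ by a constant beyond $n$, and set
$$\pi(s)=\frac sd(1,\dots,1)+\frac h{2d^2}\Big(g_1,\dots,g_{d-1},-\sum_ig_i\Big)(s/h).$$
Each coordinate of $\pi$ has slope in $[1/(2d),3/(2d)]$, and $\|\pi(s)-\pi(s')\|_1=|s-s'|$. List the successive values of the coordinatewise floor $\lfloor\pi(s)\rfloor$, taking simultaneous jumps one at a time. This gives a nondecreasing path $(v_j)$ from the origin.

Each $v_j$ is within $d$ of some $\pi(s)$. Comparing norms gives $|j-s|\le d$, so $\|v_j-\pi(j)\|_1\le2d$. The coordinates of $v_\ell$ are at most $3\ell/4+2d$, so $(v_0,\dots,v_\ell)$ lies in $\mathbb V_m$ for large $m$. Let $K_g$ be its band.

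A node $u\in K_g\cap K_{g'}$ is within $h+2d$ of some $\pi(j)$ and of some $\pi'(j')$, which forces $|j-j'|\le2h+4d$. Hence $u$ is within $Ch$ of both $\pi(ht)$ and $\pi'(ht)$ for all $t\in[0,n]$ with $|t-j/h|\le1$. These $t$ form a set of measure at least one, on which $\|g-g'\|_\infty\le A$. Any given $t$ arises in this way from at most $Ch^d$ nodes. Integrating over $t$ gives the bound. ∎

**Lemma B.2.** *In the setting of Theorem 2, for large $m$ and all $g,g'\in\mathcal H$, we have $|K_{g,r}|\asymp mr^{d-p}$ and, for a constant $A$,*
$$|K_{g,r}\cap K_{g',r}|\le Cmr^{d-p}\,\big|\{t\in[0,1]^p:\|g(t)-g'(t)\|_\infty\le Ar\}\big|.$$

*Proof.* The maps in $\mathcal H$ are uniformly Lipschitz. A node in the intersection is therefore within $Cr$ of both $(t,g(t))$ and $(t,g'(t))$ for a set of $t$ of measure at least $cr^p$. By (3.1), any given $t$ arises from at most $Cmr^d$ nodes. This proves the displayed bound, and the choice $g'=g$ gives the upper bound on the size. For the lower bound, apply (3.1) to $cr^{-p}$ disjoint balls of radius $r$ centered on the graph. ∎

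### C. Proofs of the main results

#### C.1. Proof of Proposition 1

**The construction.** Let $J=\lceil\log_2n\rceil$ and $\varepsilon=1/100$. We work with the closed dyadic subintervals of $[0,2^J]$. Those of length $2^{J-j}$ have *depth* $j$, and those of depth $J$ are *leaves*. The left and right halves of $I$ are $I^-$ and $I^+$.

Give the root a slope that is uniform on $[-1,1]$. If $I$ has depth $j$ and slope $s_I$, put $Y_I=j+2-|s_I|$. For $j<J$, set
$$s_{I^-}=s_I+\varepsilon\sqrt{Y_I}\,\xi_I,\qquad s_{I^+}=s_I-\varepsilon\sqrt{Y_I}\,\xi_I,$$
where the $\xi_I$ are independent and uniform on $[-1,1]$. Since $Y_{I^\pm}\ge Y_I+1-\varepsilon\sqrt{Y_I}$, induction gives $Y_I\ge1$. Hence $|s_I|\le J+1$.

Let $f$ be the continuous function with $f(0)=0$ and slope $s_I$ on each leaf $I$. Then $s_I$ is the mean slope of $f$ on every dyadic interval $I$. We take $g=f/(J+1)$, restricted to $[0,n]$.

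**Two copies.** Fix a real number $v\neq0$ and let $\Delta=v+f-\tilde f$. For $I=[a,b]$, define
$$x_I=\frac{\Delta(a)}{|I|},\qquad y_I=\frac{\Delta(b)}{|I|},\qquad D_I=y_I-x_I=s_I-\tilde s_I,$$
$$\sigma_I=(Y_I+\tilde Y_I)^{1/2},\qquad\rho_I=\sigma_I+|D_I|,\qquad\Gamma_I=\sigma_I^{1/2}\rho_I^{-3/2}.$$
Note that $\sigma_I^2\ge2$ and $\Gamma_I\le1/\rho_I\le1$. Almost surely, no $x_I$ or $y_I$ vanishes. No constant below depends on $v$.

Let $\mathbb E_I$ denote conditional expectation given the slopes of both copies down to the depth of $I$. Given these slopes, the subtrees below distinct intervals of that depth are independent. The law of all the quantities attached to subintervals of $I$ is determined by $(x_I,s_I,\tilde s_I)$.

Let $I'$ be a child of $I$. Both $|D_{I'}-D_I|$ and $|\sigma_{I'}^2-\sigma_I^2-2|$ are at most $\sqrt2\,\varepsilon\sigma_I$. Therefore
$$|D_{I'}-D_I|\le0.02\,\sigma_I,\qquad0.99\,\sigma_I\le\sigma_{I'}\le1.5\,\sigma_I,\qquad\rho_{I'}\ge0.97\,\rho_I.\tag{C.1}$$
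One of $Y_I,\tilde Y_I$ is at least $\sigma_I^2/2$. Thus $y_{I^-}=x_{I^+}=2x_I+D_{I^-}$ has conditional density at most $C/\sigma_I$, and
$$\mathbb E_I|y_{I^-}|^{-\beta}\le C\sigma_I^{-\beta}\qquad\text{for }\beta\in\{1/4,1/2\}.\tag{C.2}$$

The first lemma bounds the time that the two slopes spend close together along a branch. It is the source of the factor $\log\log n$. Its proof is a discrete version of Tanaka's formula.

**Lemma C.1.** *Let $I=I_0\supset I_1\supset\cdots$ be a branch ending at a leaf. For any slopes at $I$ with $Y_I,\tilde Y_I\ge1$, we have $\sum_i\mathbb E_I\Gamma_{I_i}\le C\log J$.*

*Proof.* By symmetry, it suffices to bound the contribution of the steps at which $s+\tilde s\ge0$. At depth $j$, put $S=2(j+2)-s-\tilde s$. Then
$$2\le\sigma^2\le S\le4(J+2),\qquad|D|\le S.$$
One step along the branch takes $(D,S)$ to $(D',S')=(D+\eta,\,S+2+\zeta)$. Given the past, $\eta$ and $\zeta$ are centered, have variance $\varepsilon^2\sigma^2/3$, and are bounded in absolute value by $\varepsilon\sqrt{2S}$. In the one-step estimates below, $\mathbb E$ is conditional on the past.

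We have $\log(1+u)\ge u/2$ on $[0,1]$ and $\log(1+u)\ge u-u^2$ on $[-1/2,1/2]$. Hence
$$\mathbb E\log S'-\log S=\log\Big(1+\frac2S\Big)+\mathbb E\log\Big(1+\frac\zeta{S+2}\Big)\ge\frac1{2S}.$$
Summing along the branch gives
$$\sum_i\mathbb E_I[1/S_i]\le C\log J.\tag{C.3}$$

Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(z)=(1+|z|)^{-3/2}$. Then $0\le\psi(z)\le2|z|$, $|\psi'|\le2$ and $|z\psi''(z)|\le1$. Put $\Phi(D,S)=S^{-1/2}\psi(DS^{-1/2})$. Along the branch, $0\le\Phi\le2$. Differentiation gives
$$\Phi_{DD}=S^{-3/2}\psi''(DS^{-1/2}),\quad|\Phi_{DS}|\le\frac3{S^2},\quad|\Phi_S|\le\frac{2|D|}{S^2},\quad|\Phi_{SS}|\le\frac{5|D|}{S^3}.$$
We also have $S'\ge0.99S$, $|S'-S|\le C\sqrt S$ and $\mathbb E(S'-S)=2$. So the mixed difference $\Phi(D',S')-\Phi(D',S)-\Phi(D,S')+\Phi(D,S)$ is $O(1/S)$, and so is $\mathbb E\Phi(D,S')-\Phi(D,S)$. A second-order expansion in $D$, using $|\eta|\le\sqrt S$, now yields
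$$\mathbb E\Phi(D',S')-\Phi(D,S)\ge cV-\frac CS,\qquad V:=\sigma^2S^{-3/2}\big(1+|D|/\sqrt S\big)^{-3/2}.$$
Summing and using (C.3), we get $\sum_i\mathbb E_IV_i\le C\log J$. Here and in (C.3), the term at the leaf is at most one.

It remains to check that $\Gamma\le C(V+1/S)$ when $s+\tilde s\ge0$. If $\sigma^2\ge S/2$, then $V\asymp\Gamma$. Otherwise
$$S/2<S-\sigma^2=|s|+|\tilde s|-(s+\tilde s)\le|D|,$$
and so $\Gamma\le1/\rho\le2/S$. ∎

**Where the copies can meet.** Let $\Delta_I$ be the affine function that agrees with $\Delta$ at the endpoints of $I$. Define
$$T_I=\{t\in I:|\Delta_I(t)|\le\sigma_I|I|\},\qquad\chi_I=\mathbf 1\{T_I\ne\varnothing\}.$$
The set $T_I$ is an interval of length at most $|I|\min(1,2\sigma_I/|D_I|)$. On a child $I'$, we have $|\Delta_{I'}-\Delta_I|\le|D_{I'}-D_I||I'|$. With (C.1), these facts give
$$T_{I'}\subset T_I,\qquad|T_I|\le3|I|\sigma_I/\rho_I.\tag{C.4}$$
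Let $\sigma(t)$ be the value of $\sigma$ at the leaf containing $t$. We measure the overlap on $I$ by
$$N_I=\int_I\frac{\mathbf 1\{|\Delta(t)|\le\sigma(t)\}}{\sigma(t)}\,dt=\sum_{\text{leaves }I'\subset I}\frac{|T_{I'}|}{\sigma_{I'}}.$$
At a leaf, $N_I\le\min(1,3\chi_I/\rho_I)$. We control $N_I$ with the two weights
$$\Psi_I=\chi_I\,\rho_I^{-1/2}|x_Iy_I|^{-1/4},\qquad Q_I=\mathbf 1\{|x_I+y_I|\le2\sigma_I\}\,\sigma_I^{-1/2}\rho_I^{-1}|x_Iy_I|^{-1/4}.$$
The indicator in $Q_I$ says that $T_I$ contains the midpoint of $I$, so it is at most $\chi_I$. We need three properties of these weights.

First, $\chi_I=1$ implies $|x_I|,|y_I|\le\rho_I$. Hence
$$\Psi_I\ge\chi_I\,\rho_I^{-3/4}|x_I|^{-1/4}\ge\chi_I/\rho_I.\tag{C.5}$$

Second, if $\chi_{I^-}=\chi_{I^+}=1$, then the interval $T_I$ meets both halves of $I$ and so contains the midpoint. Since $x_{I^-}=2x_I$ and $y_{I^+}=2y_I$, the bounds (C.1) and (C.2) give
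$$\mathbb E_I[\Psi_{I^-}\Psi_{I^+}]\le CQ_I.\tag{C.6}$$

Third, with the slopes at $I$ held fixed,
$$\int_{\mathbb R}Q_I\,dx_I\le C\Gamma_I.\tag{C.7}$$
To see this, note that the indicator confines $x_I$ to an interval of length $2\sigma_I$. If $|D_I|\ge4\sigma_I$, then $|x_I|,|y_I|\ge\rho_I/5$ on that interval. Otherwise $\rho_I\le5\sigma_I$, and the integral of $|x_Iy_I|^{-1/4}\le|x_I|^{-1/2}+|y_I|^{-1/2}$ is at most $C\sigma_I^{1/2}$. In both cases the integral of $|x_Iy_I|^{-1/4}$ is at most $C\sigma_I\rho_I^{-1/2}$, which proves (C.7).

**Lemma C.2.** *For every dyadic interval $I$,*
$$\mathbb E_IN_I\le C\Psi_I,\qquad\sum_{I'\subseteq I}\mathbb E_IQ_{I'}\le C(\log J)\Psi_I.$$

*Proof.* *Step 1: intervals away from the endpoints.* Let $P$ be a dyadic interval of depth at most $J-2$, and let $U=(P^-)^+$ be its second quarter. We show that
$$\mathbb E_PN_U\le C\frac{\chi_P}{\rho_P},\qquad\sum_{I'\subseteq U}\mathbb E_PQ_{I'}\le C(\log J)\frac{\chi_P}{\rho_P}.\tag{C.8}$$
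By (C.4), we may assume that $\chi_P=1$.

Suppose that $Y_P\ge\tilde Y_P$, the other case being symmetric, and condition also on $\tilde f$. Since $Y_{P^-}\ge0.99Y_P$, the pair $(s_{P^-},s_U)$ has density at most $C/\sigma_P^2$. The same holds for $(x_U,s_U)$, because $x_U=4x_P+2D_{P^-}-D_U$. Moreover $|s_U-s_P|\le\sigma_P$. Hence, for every nonnegative function $F$,
$$\mathbb E_PF(x_U,s_U,\tilde s_U)\le\frac C{\sigma_P}\sup_{s,\tilde s}\int_{\mathbb R}F(x,s,\tilde s)\,dx.\tag{C.9}$$
The supremum is over the slopes at $U$ that can be reached from those at $P$.

With the slopes in $U$ fixed, increasing $x_U$ by $z$ translates $\Delta$ on $U$ by $z|U|$. By (C.4), the integral defining $N_U$ can be restricted to $U\cap T_P$. Take for $F$ the conditional mean of this restricted integral, with $T_P$ held fixed. Then
$$\int F\,dx=\frac{2|U\cap T_P|}{|U|}\le\frac{24\,\sigma_P}{\rho_P},$$
and (C.9) gives the first bound in (C.8).

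For the second bound, only intervals $I'$ that meet $T_P$ contribute. Among the descendants of $U$ of generation $i\ge0$, there are at most $12\cdot2^i\sigma_P/\rho_P+2$ of these. Take for $F$ the conditional mean of the sum of their $Q_{I'}$ over all generations.

Increasing $x_U$ by $z$ increases $x_{I'}$ by $2^iz$. By (C.7), each $I'$ thus contributes at most $C2^{-i}G_i$ to $\int F\,dx$, where
$$G_i=\mathbb E[\Gamma_{I'}\mid s_U=s,\ \tilde s_U=\tilde s].$$
This depends on $I'$ only through $i$, because the variables $\xi$ are symmetric. Lemma C.1 gives $\sum_iG_i\le C\log J$, and (C.1) gives $G_i\le0.97^{-i-2}/\rho_P$. The right side of (C.9) is therefore at most
$$\frac C{\sigma_P}\sup_{s,\tilde s}\sum_i\Big(\frac{\sigma_P}{\rho_P}+2^{-i}\Big)G_i\le\frac{C\log J}{\rho_P}.$$

*Step 2: summing toward the endpoints.* Put $I_0=I$, $I_{k+1}=I_k^-$ and $U_k=(I_k^-)^+$, as long as these are defined. Every dyadic subinterval of $I$ is one of the $I_k$, or lies in one of the $U_k$, or is the mirror image in $I$ of such an interval. The mirror images are handled in the same way, with $x$ and $y$ exchanged.

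Let $\phi_k=\chi_{I_k}\rho_{I_k}^{-3/4}|x_{I_k}|^{-1/4}$. We have $x_{I_{k+1}}=2x_{I_k}$ and $2^{-1/4}\,0.97^{-3/4}<0.9$. So (C.1), (C.4) and (C.5) give, pointwise,
$$\chi_{I_k}/\rho_{I_k}\le\phi_k\le0.9^k\,\Psi_I.$$
Applying (C.8) with $P=I_k$ and summing over $k$ bounds the contribution of all the $U_k$, as required.

It remains to treat the $I_k$ themselves. If $I_k$ is a leaf, then $N_{I_k}\le3\phi_k$. Also $Q_{I_0}\le\Psi_I$. For $k\ge1$, we have $Q_{I_k}\le\phi_k|y_{I_k}|^{-1/4}$, and so $\mathbb E_IQ_{I_k}\le C\,0.9^k\,\Psi_I$ by (C.2). Summing over $k$ completes the proof. ∎

**Lemma C.3.** *There are absolute constants $c_1,C_1>0$ such that, if $0\le\lambda\log J\le c_1$, then $u_I:=\mathbb E_Ie^{\lambda N_I}-1\le C_1\lambda\Psi_I$ for every $I$.*

*Proof.* We may assume $\lambda\le1$. At a leaf, $0\le u_I\le2\lambda N_I$. At any other interval, conditional independence gives
$$u_I=\mathbb E_I[u_{I^-}+u_{I^+}+u_{I^-}u_{I^+}].$$
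Iterating on the two linear terms, we obtain
$$u_I\le2\lambda\,\mathbb E_IN_I+\sum_{I'\subseteq I,\ I'\text{ not a leaf}}\mathbb E_I[u_{I'^-}u_{I'^+}].$$
Suppose that the claim holds for all proper subintervals of $I$. By (C.6) and Lemma C.2,
$$u_I\le\big(C_2\lambda+C_2C_1^2\lambda^2\log J\big)\Psi_I,$$
where $C_2$ is an absolute constant. The induction closes with $C_1=2C_2$ and $c_1\le C_1^{-2}$. ∎

**The common starting point.** The weight $\Psi_I$ is singular when $\Delta$ is small at an endpoint of $I$, as it is at the origin. We therefore treat the leftmost branch separately.

Let $W$ be the smallest power of two with $W\ge(A+1)(J+1)$, and write $W=2^{J-k_*}$. Let $L_k=[0,2^{J-k}]$ and $R_k=L_{k-1}^+$. Put $N^v=\sum_{k=1}^{k_*}N_{R_k}$, where we now display the dependence on $v$.

For large $J$, we have $\sigma(t)\le J+1$. So whenever $|f(t)-\tilde f(t)|\le A(J+1)$, the integrand in the definition of $N_I$ has integral $2$ over $v\in[-W,W]$. Hence $O\le W+\frac12\int_{-W}^WN^v\,dv$. By Jensen's inequality,
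$$\mathbb Ee^{\theta O}\le e^{\lambda}\sup_{0<|v|\le W}\mathbb Ee^{\lambda N^v},\qquad\lambda:=\theta W.\tag{C.10}$$

Fix such a $v$ and condition on the slopes of $L_0,\dots,L_{k_*}$. These determine $(x,s,\tilde s)$ at each $R_k$, and the subtrees below the $R_k$ are conditionally independent. By Lemma C.3,
$$\mathbb Ee^{\lambda N^v}\le\mathbb E\prod_{k=1}^{k_*}\big(1+C_1\lambda\Psi_{R_k}\big).$$
We abbreviate the subscript $L_k$ to $k$ and set
$$b_k=\mathbf 1\{|D_k|\le5\sigma_k\}\,(\sigma_k|y_k|)^{-1/2}.$$
Note that $|x_k|\le1$ for $k\le k_*$. If $\chi_{R_k}=1$, then $T_{L_{k-1}}$ meets the right half of $L_{k-1}$. This forces $|D_{k-1}|\le2(\sigma_{k-1}+1)\le4\sigma_{k-1}$, and then $|D_k|\le5\sigma_k$ by (C.1). Since $x_{R_k}=y_k$ and $y_{R_k}=2y_{k-1}$, it follows that $\Psi_{R_k}\le C\sqrt{b_{k-1}b_k}$. Using $1+\sqrt{ab}\le\sqrt{(1+a)(1+b)}$, we get
$$\mathbb Ee^{\lambda N^v}\le\mathbb E\prod_{k=0}^{k_*}(1+C\lambda b_k).$$

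The variable $y_0$ has a bounded density, so $\mathbb Eb_0\le C$. For $k\ge1$, (C.1) and (C.2) give
$$\mathbb E_{L_{k-1}}b_k\le C\sigma_{k-1}^{-1}\mathbf 1\{|D_{k-1}|\le8\sigma_{k-1}\}\le C\Gamma_{k-1}.$$
By Lemma C.1, both $\sum_k\mathbb Eb_k$ and every sum $\sum_{k'>k}\mathbb E_{L_k}b_{k'}$ are at most $C\log J$. Expand the product and condition successively, as in Khas'minskii's lemma. This gives
$$\mathbb Ee^{\lambda N^v}\le\sum_{i\ge0}(C\lambda\log J)^i.$$
Since $\lambda\log J\asymp\theta\log n\,\log\log n$, Proposition 1 follows from (C.10). ∎

#### C.2. Proof of Proposition 2

We use Gaussian hypercontractivity [12, Chapter 5]: a polynomial $T$ of degree at most $k$ in independent standard normal variables satisfies $\mathbb ET^4\le9^k(\mathbb ET^2)^2$. By the Paley–Zygmund inequality, it follows that
$$\mathbb P\big(T^2\ge\tfrac14\mathbb ET^2\big)\ge\tfrac9{16}\,9^{-k}.\tag{C.11}$$
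Throughout, $J$ is large, $q=\lceil\sqrt J\rceil$ and $N=64^q$. We set $Z=0$ outside $\mathbb A$.

**The test.** A *chord* is a pair of points $(t_*,z_*)$ and $(t_*+L,z_*+\alpha L)$ of $\mathbb A$, with $2^{J/2}\le L\le2^J$ and $\alpha\in[0,1]$. For a given chord, define
$$b=\lfloor L/N\rfloor,\qquad R=\lfloor L/N^2\rfloor,\qquad\delta(r)=\frac2J\log_2\frac Lr,\qquad H=\sum_{r=J}^R\frac1{r\delta(r)}.$$
For $J\le r\le R$, we have $\delta(r)\ge\delta(b)\ge1/J$, and so $r\delta(r)\ge1$. We also have $b\delta(b)\ge2$ and $qR\le b/(2J)$. Comparison with an integral gives
$$H\ge cJ\log\frac{\log_2(L/J)}{\log_2(L/R)}\ge cJ\log J,$$
because $\log_2(L/J)\ge J/3$ and $\log_2(L/R)\le13q$. We choose $C_0\ge1$ so that, for every chord,
$$\nu^2H\ge12e^6\,2^{13}.\tag{C.12}$$

For integers $r\in[J,R]$ and $z$, let
$$w(r,z)=\frac1{r\delta(r)}\exp\Big(\frac{z-\alpha r}{r\delta(r)}\Big)\mathbf 1\{z\le(\alpha+\delta(r))r\}.$$
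Let $w(r,z)=0$ for all other $r$. Summing a geometric series, and using $(1-e^{-u})^{-1}\le1+1/u$, we find
$$\sum_{r,z}w(r,z)^2\le\sum_{r=J}^R\frac{e^2\,(1+r\delta(r)/2)}{(r\delta(r))^2}\le12H.\tag{C.13}$$

For $0\le i<N$, the $i$th *window* is $[t_*+ib,\,t_*+(i+1)b)$. Its statistic is
$$T_i=\sum\ \prod_{k=0}^qZ(t_k,z_k)\prod_{k=1}^qw(t_k-t_{k-1},\,z_k-z_{k-1}).$$
The sum runs over integers $t_0<\dots<t_q$ in the window and integers $z_0,\dots,z_q$ with $z_0\in[z_*,z_*+L]$. We call such a sequence of points a *chain*. For a given chord, the $T_i$ are independent. Put
$$\tau=\frac b4\,\nu^{q+1}(e^{-3}H)^q.$$
The test rejects if, for some chord, at least $4^q$ windows satisfy $|T_i|\ge\tau$.

**Under the null.** Distinct chains give orthogonal monomials. By (C.13),
$$\mathbb ET_i^2\le b(L+1)(12H)^q\le2Nb^2(12H)^q.$$
By Markov's inequality, (C.12) and the bound $\nu^{-2}\le J^2$,
$$\mathbb P(|T_i|\ge\tau)\le\frac{32N}{\nu^2}\Big(\frac{12e^6}{\nu^2H}\Big)^q\le32J^2\,2^{-7q}\le\frac1N.$$
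A given chord thus causes rejection with probability at most $\binom N{4^q}N^{-4^q}\le1/(4^q)!$. There are at most $|\mathbb A|^2\le\exp(2\cdot4^q)$ chords, so the type I error tends to zero.

**Under the alternative.** Among integer intervals $[t,t+L]$ in the domain of $f$, with $L\ge1$, choose one that maximizes
$$\frac{f(t+L)-f(t)}L+\frac2J\log_2L.$$
Call it $[t_*,t_*+L]$, and let $\alpha$ be the slope of $f$ across it. The maximum is at least $2$, as the choice $L=2^J$ shows. Since $\alpha\le1$, this forces $L\ge2^{J/2}$. The endpoints therefore form a chord, with $z_*=f(t_*)$. By maximality,
$$f(t+r)-f(t)\le(\alpha+\delta(r))\,r\tag{C.14}$$
whenever $t$ and $t+r$ are in the domain of $f$ and $r\ge1$.

Let $\alpha_i$ be the slope of $f$ between $t_*+ib$ and $t_*+(i+1)b$. Since $0\le L-Nb<N$, the average of the $\alpha_i$ is at least $\alpha-1/b$. The numbers $\alpha+\delta(b)-\alpha_i$ are nonnegative by (C.14), and their average is at most $3\delta(b)/2$. So at least $N/2$ windows satisfy
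$$\alpha_i\ge\alpha-2\delta(b).$$

Fix such a window $[a,a+b)$ and let $b'=b-qR$. We define a random chain on the graph of $f$. Let $t_0$ be uniform on $\{a,\dots,a+b'-1\}$. Independently, let $r_1,\dots,r_q$ be i.i.d., taking each value $r\in[J,R]$ with probability $1/(Hr\delta(r))$. Put $t_k=t_{k-1}+r_k$, and write $\mathbf E$ for expectation over this chain.

All means and all weights are nonnegative, so we can bound $\mathbb ET_i$ from below by keeping only chains of this kind. By (C.14), the indicators in $w$ equal one along them. Hence
$$\mathbb ET_i\ge\nu^{q+1}\,b'H^q\;\mathbf E\exp\Bigg(\sum_{k=1}^q\frac{f(t_k)-f(t_{k-1})-\alpha r_k}{r_k\delta(r_k)}\Bigg).\tag{C.15}$$
Fix $r_1,\dots,r_q$ and let $a'=a+r_1+\dots+r_{k-1}$. The average of $f(t_k)-f(t_{k-1})$ over $t_0$ equals
$$\frac1{b'}\sum_{j=0}^{r_k-1}\big[f(a'+j+b')-f(a'+j)\big].$$
Each interval $[a'+j,\,a'+j+b']$ lies in $[a,a+b]$, and $f$ has increments at most one. So each term in the sum is at least $\alpha_ib-qR$. The average is therefore at least
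$$r_k(\alpha_i-1/J)\ge r_k\big(\alpha-3\delta(r_k)\big).$$
The exponent in (C.15) thus has mean at least $-3q$. Jensen's inequality and $b'\ge b/2$ give $\mathbb ET_i\ge2\tau$.

Now $T_i$ is a polynomial of degree at most $q+1$ in the centered variables, and $\mathbb ET_i^2\ge4\tau^2$. By (C.11), $\mathbb P(|T_i|\ge\tau)\ge9^{-q}/16$. For our chord, the number of windows with $|T_i|\ge\tau$ is thus a sum of independent indicators with mean at least $(64/9)^q/32\ge7^q/32$. By Chebyshev's inequality, it is smaller than $4^q$ with probability $O(7^{-q})$, uniformly over the alternative. ∎

#### C.3. A prior for the noncritical cases

The next lemma uses the local nondeterminism argument for moments of occupation times, which goes back to Berman [8].

**Lemma C.4.** *Let $p,q\ge1$ be integers and let $\alpha\ge1$ with $p/\alpha\ne q$. Put $\omega=\min(p/\alpha,q)$. For each $r\in(0,1]$, there is a random $g:[0,1]^p\to\mathbb R^q$, with $g(0)=0$ and coordinates of $C^\alpha$ norm at most one, such that $O=|\{t:\|g(t)-\tilde g(t)\|_\infty\le r\}|$ satisfies*
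$$\mathbb Ee^{\theta O}\le(1-C\theta r^\omega)^{-1}\qquad\text{whenever }0\le C\theta r^\omega<1.$$

*Proof.* Let $s$ range over $1,\frac12,\frac14,\dots$, and choose amplitudes $a(s)$ as follows.

- If $p/\alpha<q$, fix $\beta\in(p/q,\alpha)$ and put $s_0=r^{1/\alpha}$. Let $a(s)=r(s/s_0)^\beta$ for $s\ge s_0$, and $a(s)=0$ otherwise.
- If $p/\alpha>q$, fix $\beta\in(\alpha,p/q)$ and let $a(s)=s^\beta$.

In both cases, summing geometric series gives
$$\sum_sa(s)s^{-\alpha}\le C,\qquad\sum_ss^p\min\{1,r/a(s)\}^q\le Cr^\omega.\tag{C.16}$$
Let $\varphi$ be a smooth function that equals one on $[0,1]^p$ and is supported in $(-1,2)^p$. With independent $\xi_{s,j}$ uniform on $[-1,1]^q$, put
$$g_0(t)=\sum_sa(s)\sum_{j\in\mathbb Z^p}\xi_{s,j}\,\varphi(t/s-j),\qquad g=c\,(g_0-g_0(0)).$$
The layer at scale $s$ has $C^\alpha$ norm at most $Ca(s)s^{-\alpha}$. By (C.16), $g$ satisfies the norm constraint when $c$ is small.

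Fix distinct points $t_0=0,t_1,\dots,t_k$, and let $E_i$ be the event $\|g(t_i)-\tilde g(t_i)\|_\infty\le r$. Choose $s$ with $2s\le\min_{i<k}\|t_k-t_i\|_\infty<4s$. One of the bumps at scale $s$ equals one at $t_k$ and vanishes at $t_0,\dots,t_{k-1}$. Condition on $\tilde g$ and on all coefficients except that of this bump. Then $E_1,\dots,E_{k-1}$ are determined, and $E_k$ has probability at most $C\min\{1,r/a(s)\}^q$.

The set of points $t_k$ that lead to a given $s$ has measure at most $k(8s)^p$. Integrating over $t_k$ and then over the other points, we get $\mathbb EO^k\le Ckr^\omega\,\mathbb EO^{k-1}$ from (C.16). Hence $\mathbb EO^k\le k!\,(Cr^\omega)^k$, and the lemma follows. ∎

#### C.4. Proofs of Theorem 1 and Corollary 1

**Lower bounds.** By Lemma B.1,
$$\frac{|K_g\cap K_{\tilde g}|}{\sqrt{|K_g||K_{\tilde g}|}}\le\frac Cn\,\big|\{t\in[0,n]:\|g(t)-\tilde g(t)\|_\infty\le A\}\big|.$$
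For $d=2$, take $g$ from Proposition 1, with $\theta=C\overline\Lambda_m^2/n$. The exponential moment in Lemma A.1 tends to one when $\overline\Lambda_m/\Lambda_m^*\to0$.

For $d\ge3$, apply Lemma C.4 with $p=\alpha=1$, $q=d-1$ and $r=A/n$, and use the function $t\mapsto ng(t/n)$. The exponential moment is then at most $(1-C\overline\Lambda_m^2/n)^{-1}$, which again tends to one.

The class in Corollary 1 contains that of Theorem 1, so the same lower bound applies to it.

**Upper bound for $d\ge3$.** Partition the lattice into cubes of side $\lceil h\rceil$. The cubes visited by the path form a nondecreasing path with at most $n$ steps, and there are at most $d^{n+1}$ of these. The $h$-neighborhood of the visited cubes contains $K$ and has size at most $Cnh^d\le C|K|$. Lemma A.2 applies.

**Upper bound for $d=2$.** Let $h'=\lceil h/2\rceil$. Partition $\{0,\dots,m^{1/2}-1\}$ into consecutive intervals of between $h'/2$ and $h'$ points. Their products are *cells*. We index the cell in position $(i,j)$ by $(t,z)=(i+j,j)$. Let $Z(t,z)$ be the sum of the $X_v$ over that cell, normalized to have variance one.

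A cell has $\ell^1$-diameter at most $2(h'-1)<h$, so every cell visited by the path lies in $K$. By Lemma B.1, the mean of $Z$ at such a cell is at least $c\underline\Lambda_m/\sqrt n$. All other means are nonnegative.

The path changes cell at least $\ell/h'-2\ge n-2$ times. The visited cells form the graph of a function of $t$ with increments in $\{0,1\}$. Put $J=\lfloor\log_2(n-2)\rfloor$.

For Theorem 1, let $\mathbb A$ be the set of cells with $t\le2^J$, so that $|\mathbb A|\le(2^J+1)^2$. For Corollary 1, let $\mathbb A$ be the set of all cells, so that $\log|\mathbb A|\le\log m\le e^{\sqrt{\log n}}$. In both cases $\log|\mathbb A|\le4^{\sqrt J}$ for large $n$.

Proposition 2 applies once $c\underline\Lambda_m/\sqrt n\ge C_0(J\log J)^{-1/2}$. This holds if $\underline\Lambda_m\ge C\Lambda_m^*$ with $C$ large enough. ∎

#### C.5. Proof of Theorem 2

**Lower bound.** Let $\kappa'=\min(\kappa,1)/2$. Take $g$ from Lemma C.4 with $q=d-p$ and with $Ar/\kappa'$ in place of $r$. The map with coordinates $\kappa'(1+g_i)$ belongs to $\mathcal H$. By Lemma B.2, the exponential moment in Lemma A.1 for its tube is at most $(1-C\overline\Lambda_m^2r^\omega)^{-1}$, which tends to one.

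**Upper bound.** By the theorem of Kolmogorov and Tikhomirov [13], $\mathcal H$ has an $r$-net of cardinality at most $\exp(Cr^{-p/\alpha})$ for the distance $\sup_t\|g(t)-g'(t)\|$. Each $K_{g,r}$ lies in $K_{g',2r}$ for some $g'$ in the net, and the two sets have comparable sizes by Lemma B.2. Lemma A.2 gives separability when $\underline\Lambda_m\ge Cr^{-p/(2\alpha)}$.

On the other hand, the statistic $m^{-1/2}\sum_vX_v$ is standard normal under the null. Under $\mathrm H^m_{1,K}$, it has variance one and mean $\Lambda_K(|K|/m)^{1/2}\ge c\underline\Lambda_mr^{(d-p)/2}$. It therefore separates the hypotheses when $\underline\Lambda_mr^{(d-p)/2}\to\infty$. If $\underline\Lambda_mr^{\omega/2}\to\infty$, one of these two tests applies. ∎
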